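# Existence, corotation and zigzag of multi-armed spirals in bistable media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze multi-armed spirals of the bistable FitzHugh–Nagumo model in a disc with no-flux boundary. For every $N$, a rigidly rotating $N$-armed spiral exists if and only if the radius exceeds an explicit value. For every sufficiently large $N$, we prove that the core of such a spiral can split into exactly $N$ tips, which corotate, zigzag and exchange arms. Two frequency relations found numerically by He, Ai and Liu hold exactly for these solutions. We also determine the rotation frequency of the tips and the size of the zigzag, and prove that the tip path has no petals. The model parameters are fixed and include those of the simulations. The corotating solutions have small amplitude, and no stability is claimed.

## I. INTRODUCTION

Spiral waves occur in excitable, oscillatory and bistable media. In a bistable medium each arm is bounded by a front and a back that meet at a tip [1]. Several arms of one chirality can rotate about a common centre. Such states have been studied by simulation and asymptotics in excitable media [2–4] and in the complex Ginzburg–Landau equation [5]. He, Ai and Liu [6] simulated them in the bistable FitzHugh–Nagumo model. They saw $N$ tips travel along a zigzagged circle while the arms reconnected, and proposed the relations $f_2-f_1=Nf_0$ and $f_4=2f_1+f_0$. Here $f_0$, $f_1$, $f_2$ and $f_4$ are the frequencies of the tip rotation, the spatial mean, a distant point and the zigzag.

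Rigorous existence results mostly need a gauge symmetry or a nearby bifurcation [7]. Scheel obtained planar spirals near a Hopf point of the kinetics [8], and rotating waves in discs are well understood near onset [9]. Global bifurcation of rotating waves goes back to Alexander and Auchmuty [10]. Unbounded spiral branches in discs are known for Ginzburg–Landau equations [11,12], where gauge symmetry reduces the problem to one radial profile. The possible symmetries of two-frequency rotating states have also been classified [13–15], with the secondary bifurcation taken as a hypothesis. These results do not decide which discs support spirals in the model of Ref. [6], or whether it has corotating solutions.

Below we first find the exact range of radii for rigid rotation. We then derive the frequency relations and state the law of the zigzag. Finally, we construct the corotating solutions and prove this law.

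## II. BISTABLE MEDIA MODEL

We consider

$$u_t=au-u^3-v+\nabla^2u,\qquad v_t=\varepsilon(u-v)+\delta\nabla^2v \tag{1}$$

in the disc $r<R$, with $u_r=v_r=0$ at $r=R$. Positions are written $z=re^{i\theta}$, a tip is a point where $u=v=0$, and all frequencies are angular. We assume

$$a>1,\qquad 0<\varepsilon<1,\qquad \delta>0,\qquad \varepsilon+\delta a<(1+\delta)\sqrt\varepsilon . \tag{2}$$

For the values $a=2$, $\delta=0.05$ of Ref. [6], this covers $0.012\le\varepsilon\le0.89$. Condition (2) implies $(1-\sqrt\varepsilon)(\sqrt\varepsilon-\delta)>0$, so $\delta<\sqrt\varepsilon$.

We seek smooth solutions depending on $r$ and on two $2\pi$-periodic phases,

$$\alpha=N\theta+\sigma t,\qquad \beta=\Omega t,\qquad \sigma,\Omega>0 .$$

A solution is *dense* if $(u,v)$ changes sign under $(\alpha,\beta)\mapsto(\alpha+\pi,\beta+\pi)$, so that its up and down states are equivalent. A *rigid $N$-armed spiral* is a solution that depends on $\alpha$ but not on $\beta$. The number of arms thus refers to rotational symmetry.

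Expand in the modes $J_{|p|N}(\sqrt\mu\,r)e^{i(p\alpha+q\beta)}$, where $\mu$ is a Neumann eigenvalue. Put

$$\nu=p\sigma+q\Omega,\qquad s=\varepsilon+\delta\mu,\qquad g=\varepsilon/(s^2+\nu^2).$$

Then $\hat v=\varepsilon\hat u/(s+i\nu)$, and Eq. (1) becomes

$$Du=u^3,\qquad D(\mu,\nu)=a-\mu-i\nu-\frac{\varepsilon}{s+i\nu}=(a-\mu-sg)-i\nu(1-g). \tag{3}$$

The only zeros of $D$ with $\mu\ge0$ and real $\nu\neq0$ are $(\mu_*,\pm\nu_*)$, where

$$\mu_*=\frac{a-\varepsilon}{1+\delta},\qquad s_*=\varepsilon+\delta\mu_*=a-\mu_*,\qquad \nu_*=\sqrt{\varepsilon-s_*^2}>0 .$$

Write $s_*+i\nu_*=\sqrt\varepsilon\,e^{i\chi}$ with $0<\chi<\pi/2$. At $(\mu_*,\nu_*)$,

$$D_\mu=-1+\delta e^{-2i\chi},\qquad D_\nu=2\sin\chi\,e^{-i\chi}. \tag{4}$$

These numbers are independent over $\mathbb R$. If $(\mu,\nu)\to(\mu_*,\nu_*)$ and $D(\mu,\nu)\sim X$ with $X>0$, the imaginary parts of $e^{i\chi}D$ and of $D$ give

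$$\mu_*-\mu\sim\frac{X}{1+\delta},\qquad \nu-\nu_*\sim\delta\cot\chi\,(\mu_*-\mu). \tag{5}$$

Let $j'_N$ be the first positive zero of $J_N'$, and put $\mu_N=(j_N'/R)^2$. Every mode with $p\ne0$ has $\mu\ge\mu_N$ and $\mu\ge(pN/R)^2$.

## III. ANALYTICAL RESULTS AND DISCUSSION

### A. Rigidly rotating spirals

**Theorem 1.** *Assume (2) and let $N\ge1$. A rigid $N$-armed spiral exists if and only if*

$$R>R_N:=j'_N\sqrt{\frac{1+\delta}{a-\varepsilon}} .$$

*For each such $R$ there is a dense one. Every rigid $N$-armed spiral, dense or not, satisfies*

$$\frac{N\nu_*}{\sqrt{\mu_*}\,R}<\sigma\le\sqrt{\varepsilon-(\varepsilon+\delta\mu_N)^2}. \tag{6}$$

At $R=R_N$ the ratio of the two bounds is $N/j'_N$, which tends to $1$ as $N\to\infty$.

*Proof of necessity and of the bounds.* We use the skew-gradient structure of the model [16]. Let $\langle\cdot\rangle$ denote the average over modes, weighted by the squared moduli of the coefficients of $u_\alpha$. Testing Eq. (3) with $u_\alpha$ gives $\langle g\rangle=1$, because $\int u^3u_\alpha=0$. Differentiating it in $\alpha$ and testing again gives

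$$\langle\operatorname{Re}D\rangle=3\int u^2u_\alpha^2\Big/\!\int u_\alpha^2>0 .$$

With $m=\mu-\mu_*$, these two relations read

$$\langle g\rangle=1,\qquad \langle m(1+\delta g)\rangle<0. \tag{7}$$

The second forces $\mu_N<\mu_*$, which is $R>R_N$. By the first, some mode with $p\neq0$ has $g\ge1$, which gives the upper bound.

Suppose the lower bound fails, and put $k=\nu_*^2/\mu_*$. Then $\nu^2\le k\mu$ for every mode, so $g\ge1/h$, where

$$h=\frac{s^2+k\mu}{\varepsilon}=1+h_1m+h_2m^2,\qquad \varepsilon h_1=2\delta s_*+k,\qquad \varepsilon h_2=\delta^2 .$$

Since $\delta\mu_*<s_*$, we have $k\ge\delta(\varepsilon/s_*-s_*)$. It follows that

$$\varepsilon h_1\ge2\delta\sqrt\varepsilon,\qquad \varepsilon(h_1-h_2\mu_*)\ge\delta\varepsilon/s_*\ge\delta\sqrt\varepsilon,\qquad \mu_*h_1\le2 .$$

Put $K=(1+\delta)/h_1$. As $\delta<1$, these inequalities give $K\ge\delta\mu_*$ and $h_1-h_2\mu_*\ge Kh_2$. Since $m\ge-\mu_*$, the left side below is nondecreasing in $g$. Evaluating it at $g=1/h$ yields

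$$m(1+\delta g)+K(g-1)\ \ge\ \frac{m^2}{h}\,(h_1+h_2m-Kh_2)\ \ge\ 0 .$$

Its average contradicts (7). This proves (6).

The maximum principle also gives $\max|v|\le\max|u|\le\sqrt{a+1}$.

*Proof of existence.* We use the following global bifurcation theorem [17,18]. Let the circle act isometrically on a Banach space with no nonzero fixed vector. Let $\mathcal K(w,\ell)$, $\ell\in\mathbb R^2$, be equivariant and completely continuous. Assume that $\mathcal K=L(\ell)w+o(\|w\|)$ locally uniformly, with $L$ continuous, and that the critical values, where $1-L(\ell)$ is singular, are discrete. Attach to each critical value the winding number of the determinant of $1-L$ on the first Fourier component. If this number is nonzero at $\ell_0$, then $(0,\ell_0)$ lies in the closure of the nonzero solutions of $w=\mathcal K(w,\ell)$. Its connected component in that closure is either unbounded or contains finitely many critical points, whose winding numbers sum to zero.

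Rescale to the unit disc and use continuous dense pairs, with the circle shifting $\alpha$. Take $\ell=(\log R,\log\sigma)$ and

$$\mathcal K=\Big((1+\sigma\partial_\alpha-R^{-2}\nabla^2)^{-1}\big[(a+1)u-u^3-v\big],\ \ \varepsilon(\varepsilon+\sigma\partial_\alpha-\delta R^{-2}\nabla^2)^{-1}u\Big).$$

Only odd $p$ occur, and the determinant on each mode is $-D/(1+\mu+i\nu)$. The critical values, given by $\mu=\mu_*$ and $p\sigma=\nu_*$, are discrete. By (4), those with $p=1$ all have the same winding number $\pm1$. The others contribute zero on the first component.

Hence the component $\mathcal C$ starting at $(R,\sigma)=(R_N,\nu_*)$ is unbounded. By (6) and the maximum principle, it is compact over bounded ranges of $R$. It therefore reaches every $R\ge R_N$.

It remains to exclude that $\mathcal C$ crosses some radius $R_0>R_N$ only at $u=0$. Near a critical point, a nonzero solution has the form $u=Be+\text{c.c.}+O(|B|^3)$, where $e$ is the single normalized critical mode. Projecting Eq. (3) on $e$ gives $D\sim3|B|^2\int|e|^4$. By (5), $\mu<\mu_*$, so all nearby nonzero solutions have larger radius. In the case to be excluded, $\mathcal C\cap\{R<R_0\}$ would thus be both open and closed in $\mathcal C$, which is impossible. ∎

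A dense spiral with additional rotational symmetry is at least $3N$-fold symmetric. The symmetry is therefore exactly $N$-fold when $R\le R_{3N}$. For larger discs we do not exclude a higher symmetry.

### B. Corotating dense spirals

The frequency relations follow from a phase-counting argument of a familiar kind [13,19]. It is valid for any $N$ and any amplitude.

Consider a dense solution that always has exactly $N$ tips, all in $0<r<R$. Suppose that the phase of $u+iv$, as a function of $(\alpha,\beta)$, is homotopic to $\alpha$ on the rim and to $\beta$ at the centre. The mean frequency on the rim is then $f_2=\sigma$. The spatial mean of $u$ contains only odd multiples of $f_1=\Omega$.

The tips form a continuous curve $(r(\beta),\alpha(\beta))$. Since the solution is dense, $r(\beta+\pi)=r(\beta)$ and $\alpha(\beta+\pi)=\alpha(\beta)+n\pi$ for some integer $n$. The surface $\alpha=\alpha(\beta)+\pi$, $0\le r\le R$, contains no tip. The phase therefore winds equally along its two edges, which gives $n=1$. Thus the tips are at

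$$z_j(t)=e^{2\pi ij/N}e^{-if_0t}P(t),\qquad f_2-f_1=Nf_0,\qquad P(t+\pi/f_1)=P(t). \tag{8}$$

The distance between neighbouring tips contains only multiples of $2f_1$. The first sidebands of a tip coordinate are $2f_1+f_0$ and $2f_1-f_0$.

This argument does not show that such solutions exist. Nor does it select the sideband $f_4=2f_1+f_0$ reported in Ref. [6], or distinguish a zigzag from petals. The next theorem does all three. Let $b$ be the first zero of $J_0'$ above $j_N'+1$, so that $1<b-j'_N<5$, and put

$$\gamma=\frac{1-\delta}{|1-\delta e^{2i\chi}|}\in(0,1).$$

**Theorem 2.** *Assume (2) and $a<4\mu_*$, the latter being automatic for $a\ge2$. For every sufficiently large $N$ and every sufficiently small $A>0$, there is a disc of radius $R=R_N+O(1)$ carrying a dense solution with exactly $N$ tips at all times. The tips obey (8), with*

$$P(t)=\rho\Big[\big(1+\kappa e^{-2if_1t}\big)^{1/N}+O_N(A^{1/N})\Big]\quad\text{in }C^1, \tag{9}$$

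*where $\rho,\kappa\in\mathbb C$ and $|\rho|$ is of order $A^{1/N}$ for fixed $N$. As $N\to\infty$, with $A$ small depending on $N$, we have $f_1\to\nu_*$ and*

$$f_0\sim\frac{2\delta\mu_*\cot\chi\,(b-j_N')}{N^2},\qquad \frac{|\kappa|}{N}\sim\gamma\,\frac{f_0}{2f_1}, \tag{10}$$

$$\frac{d}{dt}\arg z_j=-f_0\big[1+\gamma\cos(2f_1t-\arg\kappa)+o(1)\big]. \tag{11}$$

Since $f_0>0$, the tips turn in the same sense as the arms, and $f_2>f_1$. The binomial series in (9) produces only the lines $f_0+2nf_1$ with $n\ge0$. The line $f_4=2f_1+f_0$ has relative amplitude $|\kappa|/N$, while that of $2f_1-f_0$ vanishes as $A\to0$. Since $\gamma<1$, the polar angle of each tip is strictly monotone while its radius oscillates. The path is therefore a zigzagged circle without petals.

### C. Construction of the corotating spirals

We now prove Theorem 2. For large $N$ the rigid spiral near threshold is concentrated at the rim and barely affects the radial modes. One of these modes passes through a Hopf point as $R$ increases, and it splits the core.

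We work in the range $R_N\le R\le R_N+6/\sqrt{\mu_*}$, where $0\le\mu_*-\mu_N\le12\mu_*/N$. Constants $c,C>0$ and $O(\cdot)$ are independent of $N$. We use the standard fact that $j_N'$, the first zero $j_{N,1}$ of $J_N$, and the second zero of $J_N'$ have the form $N+c_iN^{1/3}+o(1)$ with $0<c_1<c_2<c_3$ [20].

**Step 1: radial estimates.** Let $\Lambda_p=-\partial_r^2-r^{-1}\partial_r+(pN/r)^2$, with the no-flux condition. Its heat semigroup preserves positivity. Hence, for a regular profile $G\ge0$ with $G'(R)\ge0$ and $\Lambda_pG\ge lG$,

$$|f|\le G,\quad \operatorname{Re}\lambda<l\quad\Longrightarrow\quad|(\Lambda_p-\lambda)^{-1}f|\le\frac{G}{l-\operatorname{Re}\lambda}. \tag{12}$$

Let $\phi(r)=J_N(\sqrt{\mu_N}\,r)/J_N(j_N')$. It increases from $0$ to $1$. The product formula $J_N(x)\propto x^N\prod_n(1-x^2/j_{N,n}^2)$ shows that $\phi$ is log-concave and that $\phi'/\phi\le N/r$. It also gives

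$$(\log\phi)''(R-y)\le-(d+y)^{-2},\qquad d=(j_{N,1}-j_N')/\sqrt{\mu_N}.$$

Define $W$ by $\phi(R-W)=e^{-1}$. Two integrations give $W\le3d$, so

$$W=O(N^{1/3}),\qquad \phi(R-y)\le e^{1-y/W},\qquad I:=\frac{\int\phi^4r\,dr}{\int\phi^2r\,dr}\in[c,1]. \tag{13}$$

For complex $\lambda=\mu_N+O(1/N)$, put $\psi=J_N(\sqrt\lambda\,r)/J_N(\sqrt\lambda\,R)$. We claim that

$$c\phi\le|\psi|\le C\phi,\qquad |\psi/\phi-1|\le CW(R-r)/N. \tag{14}$$

Indeed, $\psi/\phi=\Pi(r)/\Pi(R)$ with $\Pi=\prod_n(1-t_n)$ and $t_n=(\lambda-\mu_N)r^2/(j_{N,n}^2-\mu_Nr^2)$. Each $t_n$ is $O(N^{-1/3})$. The identity $J_N'(j_N')=0$ gives $\sum|t_n|\le|\lambda-\mu_N|N/(2\mu_N)\le C$. This proves the first bound.

For the second, integrate $(r\phi^2(\psi/\phi)')'=(\mu_N-\lambda)r\phi\psi$. Log-concavity gives $\phi(r-y)\le\phi(r)\phi(R-y)$, and so $|(\psi/\phi)'|\le CW/N$.

Finally, a Fourier component with frequency $\nu$ and cubic term $F$ satisfies

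$$\Lambda_pu=(a-i\nu)u-v-F,\qquad \delta\Lambda_pv=\varepsilon u-(\varepsilon+i\nu)v. \tag{15}$$

For $\nu$ near $\nu_*$, the coefficient matrix has an eigenvalue $\lambda_1(\nu)$ with $D(\lambda_1,\nu)=0$ and $\lambda_1(\nu_*)=\mu_*$. By the trace, the other eigenvalue has $\operatorname{Re}\lambda_2(\nu_*)=s_*-\varepsilon/\delta$. This is negative because $s_*,\delta<\sqrt\varepsilon$. Diagonalizing gives

$$(u,v)=\sum_{i=1,2}(1,\eta_i)\,y_i,\qquad \eta_i(\nu)=a-i\nu-\lambda_i(\nu),\qquad(\Lambda_p-\lambda_i)y_i=k_iF, \tag{16}$$

with bounded constants $k_i$. Here $\eta_1(\nu_*)=s_*-i\nu_*$. By (4), $|\eta_1'(\nu_*)|=|D_\nu/D_\mu-i|=\gamma$.

**Step 2: the rigid spiral.** For a dense rigid spiral $u=\sum u_pe^{ip\alpha}$, put $\|u\|_\phi=\sum_p\sup|u_p|/\phi$. This norm is finite and continuous along $\mathcal C$, since solutions vary continuously in $C^{N+2}$ and vanish to order $N$ at the centre. Suppose that

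$$\|u\|_\phi\le N^{-2/5},\qquad|\sigma-\nu_*|\le13\,\delta\mu_*\cot\chi/N. \tag{17}$$

The coefficients of $F=u^3$ satisfy $\sum_p\sup|F_p|/\phi^3\le\|u\|_\phi^3$.

For $|p|\ge3$ we have $\Lambda_p\phi\ge9(N/R)^2\phi$, and $9(N/R)^2\to9\mu_*>a+1$. Applying (12) to the second equation in (15) gives $\sup|v_p|/\phi\le\sup|u_p|/\phi$. Applying it to the first shows that these components have total norm $O(\|u\|_\phi^3)$.

For $p=1$, (12) gives the same bound for $y_2$. With $\lambda=\lambda_1(\sigma)$ in the definition of $\psi$, variation of constants gives

$$y_1=\psi\Big[B'-k_1\int_0^r\frac{dr'}{r'\psi(r')^2}\int_0^{r'}r''\psi F_1\,dr''\Big].$$

By (13) and (14), the double integral is at most

$$C\|u\|_\phi^3\int_0^R(R-r)\phi^2dr\le CW^2\|u\|_\phi^3=o(\|u\|_\phi).$$

Let $B$ be the coefficient of $\phi e^{i\alpha}$ in $u$, made positive by a rotation. Then $B\sim B'$ and

$$(u,v)=2B\operatorname{Re}\big[(1,\eta_1(\sigma))\,\psi e^{i\alpha}\big]+o(B)\,\phi . \tag{18}$$

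Projecting Eq. (3) on $\phi e^{i\alpha}$ and using (14) gives $D(\mu_N,\sigma)\sim3IB^2$. By (5),

$$3IB^2\sim(1+\delta)(\mu_*-\mu_N),\qquad\sigma-\nu_*\sim\delta\cot\chi\,(\mu_*-\mu_N). \tag{19}$$

For large $N$, this makes both inequalities in (17) strict.

Now restrict $\mathcal C$ to our range of $R$ and take the connected component of its starting point. It is compact, it spans the range, and it contains no other critical point. Its subset satisfying (17) is nonempty, closed and open. Hence (18) and (19) hold at all its nonzero solutions.

**Step 3: linearization.** Restrict $(R,\Omega)$ to the rectangle

$$\mathcal R:\qquad|\sqrt{\mu_*}\,R-b|\le\tfrac12,\qquad|\Omega-\nu_*|\le1/N .$$

Here $c\le NB^2\le C$, and $V=3u^2\le C\phi^2/N$. On dense perturbations proportional to $e^{iq\beta}$, the linearization is $L_q=D-V$, acting on the modes with $p+q$ odd. It suffices to treat $q\ge0$. Norms in this step are $L^2$ norms.

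If $|p|\ge2$, then $\operatorname{Re}D\le a-4(N/R)^2\le-c$. If $|p|\le1$ and $p+q\ge3$, then $\nu\ge2\nu_*$ and $|D|\ge c$. The remaining cases are $(p,q)=(\pm1,0)$, $(0,1)$ and $(-1,2)$. For them, (4) gives $|D|\ge c|\mu-\mu_*|$. In particular, $|D|\ge cN^{-2/3}$ on every mode with $|p|=1$ whose profile is not $\phi$.

*Case $q\ge3$.* Here $|D|\ge c$ on all modes, so $L_q$ is invertible.

*Case $q=2$.* Eliminate all modes except $\phi e^{-i\alpha}$. The remaining scalar is

$$D(\mu_N,2\Omega-\sigma)-6IB^2(1+o(1))+O(N^{-4/3})=-3IB^2+2(\Omega-\sigma)D_\nu+o(1/N).$$

It is nonzero because $D_\nu$ is not real. So $L_2$ is invertible.

*Case $q=0$.* Suppose $L_0\Psi+\tau(\partial_\sigma D)u=0$. Here $\tau$ and $\Psi$ are real, and so is the coefficient $\zeta$ of $\phi e^{i\alpha}$ in $\Psi$. Testing Eq. (3) with $u$ gives $\|\nabla u\|^2\le a\|u\|^2$. Hence $\|(\partial_\sigma D)u\|\le C\|u_\alpha\|\le CB\|\phi\|$.

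The part of $\Psi$ orthogonal to $\phi e^{\pm i\alpha}$ therefore has norm at most $CN^{2/3}(|\zeta|B^2+|\tau|B)\|\phi\|$. Projection on $\phi e^{i\alpha}$ gives

$$-6IB^2\zeta+\tau BD_\nu=o\big(|\zeta|B^2+|\tau|B\big).$$

Thus $\zeta=\tau=0$ and $\Psi=0$. By the implicit function theorem and compactness, we can choose the rigid spiral of Step 2 to depend smoothly on $R$ across $\mathcal R$.

*Case $q=1$.* Let $e_n$ be the normalized radial Neumann modes, and let $e=e_{n_0}\propto J_0(br/R)$. The large-argument asymptotics of $J_0$ give $re_n^2\le C/R$. They also give $|D|\ge c|n-n_0|/N$ on $e_n$. By (13), $\|Ve_n\|=O(N^{-4/3})$ uniformly in $n$.

Let $Q$ be the projection orthogonal to $e$, and let $T=(QDQ)^{-1}$. Then $\|T\|=O(N)$, and

$$\|VT\|\le C\Big(\sum_{n\ne n_0}\frac{N^{-8/3}N^2}{(n-n_0)^2}\Big)^{1/2}+\frac CN=O(N^{-1/3}).$$

So $QL_1Q$ has an inverse of norm $O(N)$. There is thus a unique $\Psi=e+Q\Psi$ for which $L_1\Psi$ is a multiple $\Gamma e$ of $e$. It satisfies

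$$\|\Psi-e\|=O(N^{-1/3}),\qquad\Gamma(R,\Omega)=D(b^2/R^2,\Omega)+O(N^{-4/3}). \tag{20}$$

On $\partial\mathcal R$, the function $D(b^2/R^2,\Omega)$ has modulus at least $c/N$ and winds once about zero. Hence $\Gamma$ also winds once. All its zeros satisfy

$$\sqrt{\mu_*}\,R=b+O(N^{-1/3}),\qquad\Omega=\nu_*+O(N^{-4/3}). \tag{21}$$

**Step 4: bifurcation.** Fix $N$. For given $(A,R,\Omega)$, seek a dense function $u$, a frequency $\sigma$ and a number $\zeta\in\mathbb C$ such that

$$Du-u^3=\zeta\,e(r)\,e^{i\beta}+\text{c.c.}$$

We require the coefficient of $e(r)e^{i\beta}$ in $u$ to equal $A$, and that of $\phi e^{i\alpha}$ to be real. At $A=0$ the rigid spiral is a solution, with $\zeta=0$.

Written for $(u,v)$ on the unit disc, this is a smooth problem in $\beta$-periodic parabolic Hölder spaces of any fixed order. Its derivative is Fredholm of index zero, because we added three real unknowns and three real conditions to a periodic parabolic system. By Step 3 the derivative is injective. The implicit function theorem gives, uniformly on $\mathcal R$,

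$$u=u_{\rm rigid}+A(\Psi e^{i\beta}+\text{c.c.})+O_N(A^2),\qquad\zeta=A\Gamma+O_N(A^2). \tag{22}$$

The same expansion holds for $v$, and $\sigma$ changes by $O_N(A^2)$.

For small $A>0$, the function $\zeta/A$ winds once along $\partial\mathcal R$, so it vanishes somewhere inside. There we have an exact solution of Eq. (1). As $A\to0$, these points approach the zero set of $\Gamma$. Equations (19) and (21) then give

$$\sigma-\Omega\sim2\delta\mu_*\cot\chi\,(b-j_N')/N. \tag{23}$$

**Step 5: the fields at the centre.** The zigzag depends on a difference of order $1/N$ between two ratios $v/u$, so we need these ratios accurately. By continuity, it suffices to work at a zero of $\Gamma$.

Put $E(r)=\exp[N^{-3/2}(r^2-R^2)]$. By (13), $\phi^2\le CE$. Also $E\le e^{-c\sqrt N}$ for $r\le R/2$. Differentiating and using $\phi'/\phi\le N/r$ gives

$$\Lambda_1(\phi E)\ge(\mu_N-o(1))\,\phi E,\qquad\Lambda_0E\ge-o(1)\,E.$$

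For the rigid spiral, (12) now gives $|y_2|\le CB^3\phi E$, whereas $|y_1|\ge cB\phi$. Therefore, for some $C_0\ne0$,

$$(u,v)_{\rm rigid}=\operatorname{Re}\big[C_0(1,\eta)\,r^Ne^{i\alpha}\big]+O_N(r^{N+1}),\qquad\eta=\eta_1(\sigma)+O(e^{-c\sqrt N}). \tag{24}$$

Next consider $\Psi$ and its $v$-component. They solve an elliptic system whose coefficients are bounded uniformly in $N$, since $R/N$ is bounded. Their $L^2$ norms are bounded, so $\sup|\Psi|\le C$.

Only the radial part contributes at the centre. It solves (15) with $p=0$, $\nu=\Omega$ and $|F|\le CE$, where $F$ is the radial part of $V\Psi$. As $\operatorname{Re}\lambda_2\le-c$, (12) gives $|y_2|\le CE$.

On $r\le R/2$, variation of constants gives $y_1=y_1(0)J_0(\sqrt{\lambda_1}\,r)+O(e^{-c\sqrt N})$. Here the Bessel kernel is bounded by a power of $N$, because $R\operatorname{Im}\sqrt{\lambda_1}$ is bounded. By (20), the radial part of $\Psi$ has norm at least $c$ on $r\le R/2$. Hence $|y_1(0)|\ge c/N$, and the value of the mode at the centre is

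$$\xi_0\,(1,\xi),\qquad\xi_0\ne0,\qquad\xi=\eta_1(\Omega)+O(e^{-c\sqrt N}). \tag{25}$$

**Step 6: the tips.** Since $\operatorname{Im}\eta_1\to-\nu_*$, Eq. (18) gives $|(u,v)_{\rm rigid}|\ge cB\phi$. Every tip of the solution (22) therefore lies in $r=O_N(A^{1/N})$.

As $\eta$ is not real, the tips are the zeros of $v-\bar\eta u$. Put $w=A^{-1/N}ze^{i\sigma t/N}$. For bounded $w$, Eqs. (22), (24) and (25) give

$$\frac{v-\bar\eta u}{A}=\tfrac12C_0(\eta-\bar\eta)\,w^N+\xi_0(\xi-\bar\eta)\,e^{i\beta}\big(1+\kappa e^{-2i\beta}\big)+O_N(A^{1/N}) \tag{26}$$

in $C^1$ with respect to $(w,\beta)$. The constant $\kappa$ satisfies

$$|\kappa|=\frac{|\xi-\eta|}{|\xi-\bar\eta|}\sim\frac{\gamma\,(\sigma-\Omega)}{2\nu_*}. \tag{27}$$

In particular $0<|\kappa|<1$. The leading part of (26) then has exactly $N$ simple zeros for every $\beta$. They persist for small $A$, and there are no others.

The phase of $u+iv$ is homotopic to $\alpha$ on the rim by (18), and to $\beta$ at the centre by (25). So (8) applies. Solving (26) for $w$ gives (9), and Eqs. (23) and (27) give (10). Differentiating (8) and (9) gives

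$$\frac{d}{dt}\arg z_j=-f_0-\frac{2f_1}{N}\operatorname{Re}\frac{\kappa e^{-2if_1t}}{1+\kappa e^{-2if_1t}}+O_N(A^{1/N}),$$

which together with (10) is (11). ∎

The same expansion describes the arm switching. As $A\to0$,

$$u/A\to\operatorname{Re}(C_0w^N)+2\operatorname{Re}(\xi_0e^{if_1t}).$$

When the second term is positive, the $N$ up-state sectors of this limiting pattern are joined through the centre. When it is negative, the down-state sectors are joined. Fronts and backs thus reconnect twice per period $2\pi/f_1$. By (8), each tip moves by exactly one arm relative to the outer spiral during that period.

## IV. CONCLUSION AND REMARKS

We have determined, for every $N$, exactly which discs support a rigid $N$-armed spiral of the bistable FitzHugh–Nagumo model under condition (2). For all large $N$, we have constructed solutions with $N$ corotating tips. They show the arm switching and the two frequency relations observed in Ref. [6]. They also obey a further relation: the relative size of the zigzag is asymptotically $\gamma f_0/(2f_1)$.

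Reference [6] contrasted the zigzag with petal meandering, which comes from a secondary Hopf bifurcation. Theorem 2 shows that a zigzag can arise from such a bifurcation too, with petals excluded by $\gamma<1$. The line at $4f_0$ seen there in the tip distance has no counterpart in (8). This agrees with its attribution to the square boundary.

The threshold for $N$ in Theorem 2 is not explicit, and we have not proved that corotating states exist for $N=2$ or $3$. For these values, (8) holds for any solution in a disc with the stated structure. The solutions of Theorem 2 have amplitude $O(N^{-1/2})$ and lie near the unstable middle state, so they should not be identified with the attractors of the simulations. Stability, the critical initial separation and the one-wavelength spacing of the tips are not settled here.
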